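\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\Box$\medskip}

\begin{document}

\title{An elementary estimate of the Welschinger invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin proved that at least $d!/2$ real rational
curves of degree $d$ pass through any $3d-1$ generic points of the real
projective plane. We deduce this from Welschinger's invariance theorem
without tropical geometry, patchworking or degeneration formulae. For a
suitable configuration, a pigeonhole argument shows that all the rational
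curves through it have explicit parametrizations, and the solitary nodes
can be read off from these. The argument also applies to the other toric
Del Pezzo surfaces.
\end{abstract}

\section{Introduction}

Only finitely many rational curves of degree $d$ pass through $3d-1$
generic points of the plane. When the points are real, the number of real
curves among them depends on the points. Welschinger \cite{W} found signs
for which the signed count $W_d$ does not. His theorem leaves open whether
$W_d$ is zero. Itenberg, Kharlamov and Shustin \cite{IKS1} showed that
$W_d\ge d!/2$, and so obtained the following result.

\begin{theorem}\label{main}
Let $d\ge1$. Every generic configuration of $3d-1$ points of $\R P^2$ lies
on at least $d!/2$ real rational curves of degree $d$.
\end{theorem}

The combinatorial part of their proof is short. The weight is carried by
the tropical correspondence theorem with Welschinger signs, proved by
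patchworking \cite{Mi,Sh} and later by logarithmic deformation theory
\cite{AB}. The floor diagrams of Brugall\'e and Mikhalkin \cite{BM1,BM2}
make the combinatorics simpler still, but start from the same
correspondence. There are also non-tropical approaches, through a real
Caporaso--Harris recursion \cite{IKS3}, or through relative stable maps
and Li's degeneration formula \cite{B} (see \cite{D} for an exposition
over $\C$). This suggests a question: {\it can the curves and their signs
be found directly}?

This note does so. Like the proofs just mentioned, ours uses Welschinger's
invariance theorem. Beyond that, it needs only Gromov compactness for
rational functions of one variable and the inverse function theorem.

We take points $(x_m,y_m)$ with $x_m$ close to $m$ and
$0<y_1\ll y_2\ll\cdots$, and study the limit of the function $x$ alone. The
limit has room for at most $d+(d-1)+d$ of the points, and this forces its
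shape. Near such a limit, $x$ is a sum and $y$ a product of powers of
fractional linear functions, and the incidence conditions separate into
equations $Q^w=\mathrm{const}$ in one unknown each. The solitary nodes are
located by taking the imaginary part of the sum. In particular, there is
no gluing theorem to prove, and the other nodes never have to be found.

\begin{remark}{\rm
The formula for $W_d$ at which we arrive (Proposition \ref{formula}) is
that of Brugall\'e and Mikhalkin, with diagrams drawn as in \cite{FM}; only
the derivation is new. Stretched configurations come from
\cite{Mi,IKS1,BM2}, and our pigeonhole argument is a counterpart of the
floor decomposition in \cite{BM2,B}. Coordinates on a rational curve
adapted to a tree are the basis of Tyomkin's proof of the genus zero
correspondence \cite{T}, which is the closest to ours in method. The
Chebyshev curve in Lemma \ref{nodes} is a parametric form of a local model
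used by Shustin \cite{Sh}. Much stronger asymptotic bounds for $W_d$ are
known \cite{IKS2}.}
\end{remark}

The same argument gives the bounds of \cite{IKS1} for the other toric Del
Pezzo surfaces with their standard real structures. Let $P_k$ be the plane
blown up at $k\le3$ generic real points, $L$ the class of a line, and $E_i$
the exceptional classes.

\begin{theorem}\label{dp}
Let $D$ be a very ample class on $\Sigma$, where either
$\Sigma=\C P^1\times\C P^1$ and $D$ has bi-degree $(d_1,d_2)$, or
$\Sigma=P_k$ and $D=dL-\sum d_iE_i$ with $d_1\ge\dots\ge d_k>0$. The number
of real rational curves in $|D|$ through $c_1(\Sigma)\cdot D-1$ generic
real points is at least
$$\begin{array}{ll}
\max\{d_1,d_2\}&\text{for $\C P^1\times\C P^1$, if $d_1,d_2\ge2$},\\
d!/(2\,d_1!)&\text{for $P_1$, if $d_1\le d-2$},\\
(d-d_2)!/d_1!&\text{for $P_2$},\\
(d-d_2-d_3)!/d_1!&\text{for $P_3$, if $d_1+d_2+d_3\le d$},\\
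d_1!/(d-d_2-d_3)!&\text{for $P_3$, if $d_1+d_2+d_3>d$}.
\end{array}$$
\end{theorem}

The restrictions in the first two lines are absent from \cite{IKS1}. They
cannot be dropped: the excluded classes have arithmetic genus zero, so
exactly one curve passes through the points.

\section{Direct calculation of the Welschinger invariant}\label{calc}

{\bf A. Welschinger numbers.} Put $n=3d-1$. A generic configuration of $n$
points lies on finitely many rational curves of degree $d$, and these are
nodal and nonsingular at the given points. A node of a real curve is
{\it solitary} if it is real and its two branches are complex conjugate.

\begin{theorem}\label{inv}
{\rm (Welschinger \cite{W}; see \cite{IKS4} for the algebraic setting).}
Let $\Sigma$ be a toric Del Pezzo surface with its standard real structure,
and $D$ a very ample class. Count each real rational curve in $|D|$ through
$c_1(\Sigma)\cdot D-1$ generic real points with the sign $(-1)^s$, where
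$s$ is its number of solitary nodes. The result does not depend on the
points.
\end{theorem}

For plane curves of degree $d$ this number is $W_d$, and it suffices to
prove $W_d\ge d!/2$.

We parametrize a rational curve by a pair $(x,y)$ of rational functions on
the sphere. Their divisors determine them up to two constants. So the
curves whose normalization has $N$ points over the coordinate triangle
depend on $N-3+2$ parameters, and $N\ge3d$ for a curve through $n$ generic
points. Consequently no rational curve of degree less than $d$ passes
through the points, and those of degree $d$ cross the triangle
transversally, away from its vertices. Thus $x$ and $y$ have the same $d$
simple poles, and $y$ has $d$ simple zeros.

Choose a sequence, indexed by $\nu$, of generic real configurations
$p_m=(x_m,y_m)$, $1\le m\le n$, such that
\begin{equation}\label{conf}
x_m\to m,\qquad y_m>0,\qquad y_m/y_{m+1}\to0 .
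\end{equation}
We omit $\nu$ from the notation. Limits are taken as $\nu\to\infty$.

\medskip
{\bf B. Diagrams and parametrizations.} A {\it diagram} is a tree $T$ with
vertex set $\{1,\dots,n\}$, divided into $d$ {\it floors}, $d-1$
{\it necks} of valency two, and $d$ {\it ends} of valency one, in which
every edge joins a floor to a non-floor. We write edges as $ij$, with $i$
the floor. Removing $ij$ cuts $T$ in two. The {\it weight} $w_{ij}$ is the
number of ends minus the number of floors in the part containing $j$. Hence
\begin{equation}\label{bal}
w_{ij}=1\ \text{at an end } j,\quad
w_{ij}+w_{kj}=0\ \text{at a neck } j,\quad
\sum_jw_{ij}=1\ \text{at a floor } i.
\end{equation}
The diagram is {\it admissible} if $(i-j)w_{ij}>0$ for every edge, and
{\it odd} if all its weights are odd.

Attach a complex number $a_m$ to each vertex and a nonzero complex number
$q_{ij}$ to each edge. The parameter $(a,q)$ will be close to the point $o$
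given by $a_m=m$, $q=0$. As $T$ is a tree, we can equip the sphere with $d$
projective coordinates $\xi_i$, one for each floor, such that
\begin{equation}\label{glue}
(\xi_i-a_j)(\xi_k-a_j)=\eps_j,\qquad \eps_j=q_{ij}q_{kj},
\end{equation}
for each neck $j$ with neighbours $i,k$. Put
\begin{equation}\label{xy}
x=\sum_{\text{floors }i}\xi_i-\sum_{\text{necks }j}a_j,
\qquad
y=c\prod_{\text{non-floors }j}(\xi_i-a_j)^{w_{ij}},\quad c\ne0 .
\end{equation}
In the product, $i$ is any one neighbour of $j$; by (\ref{bal}) and
(\ref{glue}), another choice only changes $c$. Define points $t_m$ of the
sphere by $\xi_i(t_i)=a_i$ for a floor $i$, and by
$\xi_i(t_j)=a_j+q_{ij}$ for an edge $ij$. The two edges at a neck give the
same point.

Let $s_i$ be the pole of $\xi_i$. For an edge $ij$, the zero of
$\xi_i-a_j$ is $s_k$ if $j$ is a neck with second neighbour $k$; if $j$ is
an end, call it $z_j$. By (\ref{bal}), the divisor of $y$ is
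$\sum z_j-\sum s_i$.

\begin{lemma}\label{local}
Fix an edge $ij$ and put $u=\xi_i-a_j$. Put $v=\xi_k-a_j$ if $j$ is a neck
with second neighbour $k$, and $v=0$ if $j$ is an end. Then
$$x=a_j+u+v+X,\qquad y=\mathrm{const}\cdot u^{w_{ij}}\,Y,$$
where $X,Y$ are rational functions of $(u,v,a,q)$ with real coefficients,
and $X=0$ for $q=0$. If $u_0\in\C$ and $j+u_0$ is not a neighbour of $i$
other than $j$, then $X$, $Y$ and $1/Y$ are regular at $(u_0,0,o)$. The
function $X$ is also regular at $(\infty,0,o)$.
\end{lemma}

{\bf Proof.} Root $T$ at $j$. Each neck $j'\ne j$ has a neighbour $l$
nearer to the root and a neighbour $l'$ farther from it, and
$$\xi_{l'}-a_{j'}=\frac{\eps_{j'}}{\xi_l-a_{j'}} .$$
By induction on the distance from the root, $\xi_{l'}$ is regular at the
points in question and takes the value $j'$ there; the denominators do not
vanish, because different vertices are different numbers. Take for $X$ the
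sum of these $\xi_{l'}-a_{j'}$. Take for $Y$ the product of
$(\xi_l-a_{j'})^{w_{lj'}}$ over all non-floors $j'\ne j$, with $l$ the
neighbour of $j'$ nearer to the root. \proofend

In particular, near $o$ all the $\xi_l$ with $l\ne i$ are finite at $s_i$.
So the $s_i$ are distinct, and $(x:y:1)$ is a map of degree $d$.

At $t_j$ we have $u=q_{ij}$, and at $t_i$ we have $u=a_i-a_j$. At both
points $v$ is regular at $o$ and vanishes for $q=0$. Lemma \ref{local} gives
$$x(t_m)=a_m+O(|q|),\qquad
\frac{y(t_j)}{y(t_i)}=q_{ij}^{w_{ij}}\,G_{ij}(a,q),$$
where $x(t_m)$ and $G_{ij}$ are real rational functions of $(a,q)$, regular
at $o$, and $G_{ij}(o)\ne0$.

Fix a small conjugation invariant neighbourhood of $o$. A {\it solution of
type $T$} is a parameter in this neighbourhood such that $x(t_m)=x_m$ for
all vertices and $y(t_j)/y(t_i)=y_j/y_i$ for all edges. For a unique $c$,
the map (\ref{xy}) then sends each $t_m$ to $p_m$. By subsection A it is
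birational onto a curve of degree $d$.

Let $\nu$ be large. The ratio $y_j/y_i$ tends to $0$ if $j<i$ and to
$\infty$ if $j>i$, so only admissible diagrams have solutions. For an
admissible diagram, let $\sigma_{ij}$ be the sign of $G_{ij}(o)$, and put
$Q_{ij}=q_{ij}(\sigma_{ij}G_{ij})^{1/w_{ij}}$, with the root positive at
$o$. The functions $x(t_m)$ and $Q_{ij}$ have an invertible triangular
Jacobian matrix at $o$. So they are local coordinates, compatible with
conjugation, and in them the equations read
\begin{equation}\label{eq}
x(t_m)=x_m,\qquad Q_{ij}^{w_{ij}}=\sigma_{ij}\,y_j/y_i .
\end{equation}
By admissibility all the roots $Q_{ij}$ tend to $0$. Hence every choice of
roots gives a solution, and all solutions tend to $o$. For a real solution,
$Q_{ij}$ and $q_{ij}$ have the same sign.

\medskip
{\bf C. Limits of rational functions.} A {\it stable map} to $\C P^1$
consists of a tree $C$ of spheres $C_\alpha$, distinct marked points of $C$
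different from the nodes, and a holomorphic map $f:C\to\C P^1$, such that
each sphere on which $f$ is constant has at least three points that are
marked or nodes. A sequence of rational functions $x$ of degree $d$, on a
sphere with $N$ distinct marked points, {\it converges} to it if $f$ has
total degree $d$ and there are isomorphisms $\eta_\alpha$ from the sphere
to $C_\alpha$, depending on $\nu$, with the following properties.
\begin{itemize}
\item[(a)] $x\circ\eta_\alpha^{-1}\to f$ locally uniformly away from the
nodes.
\item[(b)] For $\beta\ne\alpha$, the map $\eta_\alpha\circ\eta_\beta^{-1}$
tends, locally uniformly away from the nodes, to the node of $C_\alpha$
leading towards $C_\beta$.
\item[(c)] A marked point lying on $C_\alpha$ is the limit of the
$\eta_\alpha$-images of the corresponding marked points of the sphere.
\end{itemize}
We use Gromov compactness in this special case \cite[Chapter 5]{MS}:
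{\it every such sequence has a convergent subsequence, and the limit of a
convergent sequence is unique up to isomorphism}. (The energy axiom of
\cite{MS} amounts here to the condition on the total degree.)

\begin{proposition}\label{bij}
For large $\nu$, each rational curve of degree $d$ through $p_1,\dots,p_n$
is given by exactly one diagram $T$ and one solution of type $T$. The curve
is real if and only if the solution is real.
\end{proposition}

{\bf Proof.} Suppose that such a curve is given for infinitely many $\nu$.
It suffices to prove existence and uniqueness along a subsequence.

\smallskip
{\it The shape of the limit.} On the normalization mark the points $t_m$
over $p_m$ and the $d$ zeros of $y$. We may assume that $x$ converges to a
stable map $f:C\to\C P^1$. Then $f(t_m)=m$. Call a sphere of $C$
{\it horizontal} if $f$ is not constant on it, and call the connected
components of the union of the other spheres {\it clusters}.

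A cluster contains at most one $t_m$, since $f$ is constant on it. The same
holds for a horizontal sphere. Indeed, number the zeros $z_r$ and poles
$s_r$ of $y$ in any way. Then
$$\frac{y_m}{y_{m'}}=\prod_{r=1}^d
\frac{(t_m-z_r)(t_{m'}-s_r)}{(t_{m'}-z_r)(t_m-s_r)} .$$
If $t_m$ and $t_{m'}$ lie on $C_\alpha$, compute these cross-ratios by means
of $\eta_\alpha$. The zeros stay away from $t_m$ and $t_{m'}$ by (b) and
(c). The poles do so by (a), being poles of $x$. So the product stays away
from $0$ and $\infty$, and $m=m'$ by (\ref{conf}).

There are at most $d$ horizontal spheres. Since $C$ is a tree, at most
$d-1$ clusters meet two or more of them. Any other cluster has at least two
marked points by stability, hence contains a zero of $y$; there are at most
$d$ of these. But there are $d+(d-1)+d$ points $t_m$ to be placed, so all
three bounds are attained, and each of these pieces contains one $t_m$.

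Thus there are $d$ horizontal spheres, each of degree one. Again because
$C$ is a tree, they are disjoint, and each of the $d-1$ connecting clusters
meets exactly two of them. The zeros of $y$ lie one in each of the remaining
$d$ clusters. By stability every cluster is a single sphere. Denoting by
$C_m$ the sphere containing $t_m$, we turn the dual graph of $C$ into a
diagram $T$, whose floors are the horizontal spheres.

\smallskip
{\it Existence.} For a floor $i$, identify $C_i$ with $\C P^1$ by $f$. Its
node towards a neighbour $j$ is then the point $j$, and $\infty$ is not a
node. By (a), $x$ has a pole $s_i$ with $\eta_i(s_i)\to\infty$. By (b) these
poles are distinct, so they are all the poles of $x$. Let $\xi_i$ be the
projective coordinate for which $x-\xi_i$ vanishes at $s_i$. It has the
same $2$-jet at $s_i$ as $x$, so $\xi_i\circ\eta_i^{-1}\to\mathrm{id}$ by
(a), and we may use $\xi_i$ in place of $\eta_i$.

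For a neck $j$ with neighbours $i,k$, both $\xi_i(s_k)$ and $\xi_k(s_i)$
tend to $j$. Working along the tree, add to the $\xi_i$ constants tending to
$0$ so that these two numbers become equal for every neck, and call their
common value $a_j$. The function $x-\sum\xi_i+\sum a_j$, with sums over
floors and necks, has no poles. So it is a constant $\kappa$. At a point
$t_i$ with $i$ a floor, $x$ and $\xi_i$ tend to $i$, while the limits of
the other $\xi_l$ run once through the necks. Hence $\kappa\to0$. Adding
$\kappa$ to all the $\xi_i$ and $a_j$, we obtain the formula (\ref{xy}) for
$x$. Note that this formula and the equalities
$\xi_i(s_k)=\xi_k(s_i)=a_j$ determine the $\xi_i$ uniquely, once $T$ and
the labelling of the poles are given.

Put $a_i=\xi_i(t_i)$ for a floor $i$. For an end $j$ with neighbour $i$,
put $a_j=\xi_i(z_j)$, where $z_j$ is the zero marked on $C_j$. Put
$q_{ij}=\xi_i(t_j)-a_j$; this is nonzero, since $t_j$ is neither a zero nor
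a pole of $y$. By (b) and (c), $(a,q)\to o$. The left side of (\ref{glue})
has no poles, and its value at $t_j$ is $\eps_j$, so (\ref{glue}) holds.
Finally, $y$ has the same divisor as the product in (\ref{xy}). Thus the
curve is given by a solution.

\smallskip
{\it Uniqueness.} Now mark the poles of $x$ as well. For a sequence of
solutions of type $T$, put $\eta_i=\xi_i$ for floors and
$\eta_j=(\xi_i-a_j)/q_{ij}$ for non-floors, with $i$ a neighbour of $j$.
By (\ref{glue}) and Lemma \ref{local}, these coordinates exhibit
convergence to a stable map with dual graph $T$, in which $t_m\in C_m$,
$s_i\in C_i$ and $z_j\in C_j$. As the limit is unique, two sequences of
solutions giving the same curves have, along a subsequence, the same
diagram and the same labelling of zeros and poles. Then they have the same
$\xi_i$, as noted above, and the same parameters.

Conjugate solutions give conjugate curves, so the last assertion follows
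from uniqueness. \proofend

{\bf D. Solitary nodes.} For a neck $j$ of an admissible diagram, let
$w_j>0$ be the common absolute value of the weights of its two edges.

\begin{lemma}\label{nodes}
For large $\nu$, the curve given by a real solution has exactly
$\sum(w_j-1)$ solitary nodes, the sum being taken over the necks with
$\eps_j>0$.
\end{lemma}

{\bf Proof.} All the $\xi_i$ define the same real structure on the sphere,
and the solitary nodes correspond to the conjugate pairs of non-real points
with real image. Consider a sequence of non-real points at which $x$ is
real. At these points the numbers $\im\xi_i$ are nonzero, and (\ref{xy})
and (\ref{glue}) give
\begin{equation}\label{im}
\sum_i\im\xi_i=0,\qquad
\im\xi_k=-\frac{\eps_j}{|\xi_i-a_j|^2}\,\im\xi_i
\end{equation}
for each neck $j$ with neighbours $i,k$. Passing to a subsequence, fix the
diagram and a floor $i$ at which $|\im\xi_i|$ is largest, and let $\xi_i$
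converge in $\C P^1$.

Let $j$ be a neck joining $i$ to $k$. By maximality
$|\xi_i-a_j|^2\ge|\eps_j|$, so $\xi_k\to j$ by (\ref{glue}). Moving outwards
along the tree, we see from (\ref{glue}) and (\ref{im}) that for each floor
$l$ beyond $k$, the value $\xi_l$ tends to the preceding neck and
$\im\xi_l/\im\xi_i\to0$. Also $\im\xi_k/\im\xi_i\to0$ unless $\xi_i\to j$,
which can happen for only one $j$. Since the sum in (\ref{im}) vanishes,
it does happen, and for this neck $\eps_j/|\xi_i-a_j|^2\to1$.

So for large $\nu$ every conjugate pair with real image lies in one of the
annuli
$$\tfrac12\le|\zeta|\le2,\qquad \zeta=(\xi_i-a_j)/\sqrt{\eps_j},$$
where $j$ is a neck with $\eps_j>0$. Both neighbours of $j$ define the same
annulus; take for $i$ the one with $w_{ij}=w_j$. In Lemma \ref{local} we now
have $u=\sqrt{\eps_j}\,\zeta$ and $v=\sqrt{\eps_j}/\zeta$. Hence $x\to j$ on
the annulus, and the annuli are disjoint. Moreover
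$X(u,v,a,q)-X(0,0,a,q)=O(|q|\sqrt{\eps_j})$. Therefore, after real affine
changes of $x$ and of $y$, our map converges locally uniformly on $\C^*$ to
$$\zeta\mapsto(\zeta+\zeta^{-1},\ \zeta^{w_j}).$$

This map is an immersion. Its double points are the $w_j-1$ pairs
$\{\zeta,\zeta^{-1}\}$ with $\zeta^{2w_j}=1$, $\zeta\ne\pm1$. They are
transversal, the two tangent vectors being
$(\pm(\zeta-\zeta^{-1}),\,w_j\zeta^{w_j})$. So for large $\nu$ our map
identifies exactly $w_j-1$ pairs of points of the annulus, one near each of
these. The limit pairs consist of conjugate non-real points, and by
uniqueness so do the nearby ones. \proofend

{\bf E. Positivity and the lower bound.}

\begin{proposition}\label{formula}
{\rm (Brugall\'e--Mikhalkin \cite{BM1,BM2}).}
The number $W_d$ equals the number of odd admissible diagrams.
\end{proposition}

{\bf Proof.} Take $\nu$ large. By Proposition \ref{bij} we have to count
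with signs the real solutions of (\ref{eq}) for all admissible $T$. If $T$
is odd, there is exactly one, and its sign is $+1$ by Lemma \ref{nodes}.
Otherwise fix an edge $ij$ of even weight; here $j$ is a neck. The
involution $Q_{ij}\mapsto-Q_{ij}$ acts on the real solutions. It reverses
the sign of $\eps_j$ and keeps the signs of all other $\eps_{j'}$. So it
changes the number of solitary nodes by the odd number $w_j-1$, and $T$
contributes $0$. \proofend

{\bf Proof of Theorem \ref{main}.} The case $d=1$ is trivial. For $d\ge2$
take a path of alternating floors and necks
$$F_1,\ N_1,\ F_2,\ \dots,\ N_{d-1},\ F_d .$$
Attach two ends to $F_1$ and one to each of $F_2,\dots,F_{d-1}$. The edges
$F_{r+1}N_r$ have weight $1$, and the edges $F_rN_r$ have weight $-1$. So a
numbering of the vertices gives an odd admissible diagram whenever it
increases along the path and each end precedes its floor.

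List the two ends of $F_1$ and then the path. For $r=2,\dots,d-1$ in turn,
insert the end of $F_r$ into the list. At that moment $3r-2$ entries precede
$F_r$, so there are $3r-1$ possible places. Different choices give
different diagrams. Hence
$$W_d\ \ge\ \prod_{r=2}^{d-1}(3r-1)\ \ge\ \prod_{r=2}^{d-1}(r+1)\ =\
\frac{d!}{2}.$$
By Theorem \ref{inv}, every generic real configuration lies on at least
$W_d$ real rational curves of degree $d$. \proofend

\section{The other toric Del Pezzo surfaces}

{\bf A. Changes in the calculation.} To obtain $P_k$, blow up the first $k$
of the points $(0:1:0)$, $(1:0:0)$, $(0:0:1)$, and put $d_i=0$ for $i>k$.
Let $n=c_1(\Sigma)\cdot D-1$. The parameter count of Section \ref{calc}A
again excludes multiple covers, and shows that a rational curve in $|D|$
through $n$ generic points crosses the toric boundary transversally, away
from its corners.

Such curves are described as follows. The function $x$ has $h$ simple zeros
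and $h$ simple poles. The function $y$ has simple poles at $A$ of the poles
of $x$, simple zeros at $B$ of the zeros of $x$, and in addition $b$ simple
zeros and $b'$ simple poles at points where $x\ne0,\infty$. For $P_k$,
$$h=d-d_1,\quad A=h-d_2,\quad B=d_3,\quad b=d-d_2-d_3,\quad b'=d_1 .$$
For $\C P^1\times\C P^1$ we take $h=\min\{d_1,d_2\}$, $A=B=0$ and
$b=b'=\max\{d_1,d_2\}$. In all cases $n=h+(h-1)+(b+b')$ and $b-b'=A-B$.

A diagram now has $h$ floors, $h-1$ necks, $b$ {\it lower} ends and $b'$
{\it upper} ends. Its floors carry numbers $\alpha_i,\beta_i\in\{0,1\}$
with $\sum\alpha_i=A$ and $\sum\beta_i=B$. Give a lower end the {\it charge}
$1$, an upper end $-1$, a neck $0$, and a floor $\beta_i-\alpha_i$. Let
$w_{ij}$ be the total charge of the part of $T\setminus\{ij\}$ containing
$j$.

Keep the formula (\ref{xy}) for $x$. By Lemma \ref{local} and the implicit
function theorem, the zeros of $x$ are the points $\xi_i=\rho_i(a,q)$, one
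for each floor, where $\rho_i$ is holomorphic, real for real parameters,
and $\rho_i(o)=0$. Multiply the formula for $y$ by
$\prod(\xi_i-\rho_i)^{\beta_i}$. Then $y$ has order $-\alpha_i$ at $s_i$,
and its divisor is of the required kind. As $0$ is not a vertex, the new
factor of $Y$ is holomorphic and nonzero at $(u_0,0,o)$ for $u_0=0$ and
$u_0=i-j$, the only points at which $Y$ was used. So the equations
(\ref{eq}) keep their form.

In the proof of Proposition \ref{bij}, mark the $t_m$ and the $b+b'$
additional zeros and poles of $y$. The other zeros and poles of $y$ are
zeros or poles of $x$, so they stay away from the $t_m$ by (a). The three
bounds become $h$, $h-1$ and $b+b'$, and are again attained. Each floor
receives one pole and one zero of $x$, and the orders of $y$ at them define
$\alpha_i$ and $\beta_i$. For uniqueness, mark both the zeros and the poles
of $x$. Lemma \ref{nodes} is unchanged, since for a real solution all points
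of the sphere over the toric boundary are real. Thus the Welschinger
invariant is again the number of odd admissible diagrams.

\medskip
{\bf B. Proof of Theorem \ref{dp}.} On $P_3$, the standard Cremona
transformation replaces $d$ by $2d-d_1-d_2-d_3$ and $d_i$ by $d-d_j-d_k$,
where $\{i,j,k\}=\{1,2,3\}$. It exchanges $b$ and $b'$ and reduces the last
case of the theorem to the preceding one. So assume $e=b-b'\ge0$. We can
choose the $\alpha_i,\beta_i$ so that any prescribed $e$ floors have charge
$-1$ and the others have charge $0$.

Take a path $F_1,N_1,\dots,F_h$ as before; here $h\ge2$. In both
constructions below, the part of the tree preceding any neck has total
charge $1$. So a numbering is admissible and odd if it increases along the
path, each lower end precedes its floor, and each upper end follows its
floor.

For $\C P^1\times\C P^1$, for $P_3$, and for $P_2$ with $d_2\ge2$, we have
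$e\le h-2$. Give $F_2,\dots,F_{e+1}$ the charge $-1$ and one lower end each.
Attach $b'$ lower and $b'-1$ upper ends to $F_1$, and one upper end to
$F_h$. List the lower ends of $F_1$, then the path, then the upper ends. The
end of $F_h$ can take any of the last $b'$ places. For $r=1,\dots,e$, the
end of $F_{r+1}$ can then be inserted in at least $b'+r$ places. This gives
at least $b'\cdot b!/b'!$ diagrams, which suffices in all three cases.

For $P_1$, every floor has charge $-1$. Attach $b'+2$ lower and $b'$ upper
ends to $F_1$, and one lower end to each of $F_2,\dots,F_{h-1}$. The upper
ends can be shuffled with $N_1,\dots,F_h$ in at least $\binom{b'+2}{2}$
ways. For $r=2,\dots,h-1$, the end of $F_r$ can then be inserted in at least
$b'+r+1$ places. This gives at least
$(b'+h)!/(2\,b'!)=d!/(2\,d_1!)$ diagrams.

Finally, the curves on $P_2$ with $d_2=1$ are the curves of class
$dL-d_1E_1$ on $P_1$ through one more generic real point. As $d_1\le d-2$,
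at least $d!/(2\,d_1!)\ge(d-1)!/d_1!$ of them are real. \proofend

\end{document}
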